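# The exact Hodge index theorem for tropical complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartwright proved that the intersection form on the Néron–Severi group of a tropical surface with connected links has at most one positive eigenvalue. We determine the signature exactly and extend the theorem to every dimension, with no smoothness assumption. In particular, such a surface has a divisor of positive self-intersection if and only if its Picard variety is compact. We also compute the signature for weak tropical surfaces, both on the Néron–Severi group and on all of $H^{1,1}$. As an application, we prove Cartwright's conjecture that the dual complex of a semistable degeneration of surfaces is never homotopy equivalent to a closed surface of negative Euler characteristic.

## 1. Introduction

### Setting

We use the definitions of [C1, C2]. An $n$-dimensional *weak tropical complex* is a finite connected $\Delta$-complex $\Delta$ with integers $\alpha(v,r)$, one for each vertex $v$ of each ridge ($(n-1)$-simplex) $r$. They satisfy $\sum_v\alpha(v,r)=\deg r$, the number of incidences of $r$ with facets ($n$-simplices). Except in Theorem C and §3, we assume that $\Delta$ is pure of dimension $n\ge2$.

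Each $(n-2)$-simplex $q$ has a local intersection matrix $M_q$. It is the adjacency matrix of the link of $q$ minus the diagonal matrix with entries $\alpha(u,qu)$, where $qu$ is the ridge corresponding to the link vertex $u$. Let $p_q$ and $\nu_q$ be its numbers of positive and negative eigenvalues. If all $p_q=1$, then $\Delta$ is a *tropical complex*.

We say that $\Delta$ has *connected links* if every simplex of dimension at most $n-2$ has connected link. In [C1] this is called local connectedness through codimension 1.

Let $\mathcal A$ be the sheaf of linear functions, and put $\mathcal D=\mathcal A/\mathbb R$. The Néron–Severi group $\mathrm{NS}$ and the Picard variety $\mathrm{Pic}^0$ are the image and kernel of $H^1(\Delta,\mathcal A)\to H^1(\Delta,\mathcal D)$. A subscript $\mathbb R$ on $\mathrm{NS}$ or $\mathcal D$ denotes tensor product with $\mathbb R$. Write $b_i$ for the Betti numbers of $\Delta$, and set
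$$\rho=\dim \mathrm{NS}_{\mathbb R},\qquad h^{1,0}=\dim H^0(\Delta,\mathcal D_{\mathbb R}),\qquad H^{1,1}=H^1(\Delta,\mathcal D_{\mathbb R}),$$
$$\delta=\dim\operatorname{coker}\big(H^0(\Delta,\mathcal D_{\mathbb R})\to H^1(\Delta,\mathbb R)\big).$$
The image of $H^0(\Delta,\mathcal D)$ consists of integral classes, so
$$\mathrm{Pic}^0\cong(\mathbb R/\mathbb Z)^{b_1-\delta}\times\mathbb R^{\delta}.$$

### Previous results

For a tropical surface with connected links, Cartwright proved that the intersection form on $\mathrm{NS}_{\mathbb R}$ is nondegenerate, and that its number $s_+$ of positive eigenvalues satisfies $s_++\delta\le1$ [C1, Theorems 1.1, 1.2, 4.7]. This gives no criterion for a positive class to exist. In higher dimension he proved that $\mathrm{NS}$ is finitely generated and that $\mathrm{Pic}^0$ is a vector space modulo a discrete subgroup [C2].

Other Hodge index theorems concern smooth spaces or fans.

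- Amini and Piquerez [AP], building on Adiprasito–Huh–Katz [AHK], proved the Hodge–Riemann relations in all degrees for smooth (locally matroidal) projective tropical varieties.
- Ross [Ro] reduced the Hodge index property of quasiprojective tropical fans to connectivity and two-dimensional stars. Brändén and Leake [BL] gave a related criterion.
- Ji [Ji] proved Hodge-type inequalities on tropical abelian varieties.
- Shaw [Sh] computed the signature on the $(1,1)$-homology of smooth floor decomposed surfaces.

Tropical complexes need not be locally matroidal, or even locally embeddable by linear functions (Example 7.1), and tropical surfaces need not be projective.

### New results

We call a class in $\mathrm{NS}_{\mathbb R}$ *ample* if it has a strictly convex representative on some triangulation of $\Delta$. Strict convexity and $n$-fold intersection numbers are defined in §4.

**Theorem A.** *Let $\Delta$ be a tropical complex of dimension $n\ge2$ with connected links. Let $H_1,\dots,H_{n-2}$ be ample classes; for $n=2$ this is no hypothesis. Then the form*
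$$(D,E)\mapsto\deg(D\cdot E\cdot H_1\cdots H_{n-2})$$
*on $\mathrm{NS}_{\mathbb R}$ is nondegenerate of signature exactly*
$$(1-\delta,\ \rho-1+\delta).$$
*If $\Delta$ has an ample class, then $\delta=0$.*

For surfaces, Cartwright's inequality is therefore always an equality. This is the analogue of Kodaira's dichotomy between compact complex surfaces with even and odd $b_1$ [BHPV, Ch. IV].

**Corollary.** *Let $\Delta$ be a tropical complex with connected links.*

1. *If $n=2$, a divisor of positive self-intersection exists if and only if $\mathrm{Pic}^0$ is compact. In particular, one exists whenever $b_1=0$.*
2. *If $\Delta$ has an ample class, then $\mathrm{Pic}^0\cong(\mathbb R/\mathbb Z)^{b_1}$. Moreover, a Cartier divisor of degree zero on all curves has a nonzero multiple that is algebraically trivial.*

For surfaces we can drop both the eigenvalue axiom and the connectivity hypothesis.

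**Theorem B.** *For a weak tropical surface with edge set $\Delta_1$, the intersection form on $\mathrm{NS}_{\mathbb R}$ has signature $(s_+,s_-)$, where*
$$s_+=1+h^{1,0}-b_1+\sum_v(p_v-1),\qquad s_-=h^{1,0}-|\Delta_1|+\sum_v\nu_v .$$
*The cup product extends it to a nondegenerate form on $H^{1,1}$ of signature $(s_++b_2,\ s_-)$.*

In [C3], Cartwright proved that the dual complex of a strictly semistable degeneration of surfaces is not homeomorphic to a closed surface with $\chi<0$. He conjectured the same for homotopy equivalence and proved special cases. Theorem B leads to a stronger statement.

**Theorem C.** *The fundamental group of a closed surface with $\chi<0$ is not the fundamental group of any of the following:*

1. *a weak tropical surface, not necessarily pure, with all $p_v\le1$;*
2. *the dual complex of a strictly semistable degeneration of surfaces, as in [C3];*
3. *the dual complex of a projective regular strictly semistable degeneration of relative dimension $n\geq 2$, over a discrete valuation ring with algebraically closed residue field.*

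Our complexes have no strata at infinity, and we do not treat Hodge–Riemann relations in higher degree. Thus our results do not subsume those of [AP] or [Sh].

## 2. The signature of a surface

Let $\Delta$ be a weak tropical surface. We write $vw$ for an oriented edge and $vwu$ for a facet with ordered vertices. This is shorthand, since cells of a $\Delta$-complex need not be determined by their vertices. For fixed $vw$, a sum over $u$ runs over the incidences of that edge with facets.

Let $V$ be the space of real functions on oriented edges. The matrix $M=\bigoplus_vM_v$ acts on $V$ by
$$(Mx)(vw)=\sum_u x(vu)-\alpha(w,vw)\,x(vw).$$
Put $Q(x,y)=y^TMx$. The real $1$-cochains form the subspace $C^1\subset V$ of antisymmetric functions. Let $Z^1\subset C^1$ be the cocycles.

A vector $x$ gives the slopes of local equations of a real divisor supported on the edges exactly when $(Mx)(vw)=(Mx)(wv)$ for all edges. This says that $x$ is $Q$-orthogonal to $C^1$. By [C1, Proposition 3.4, Corollary 3.6, Proposition 4.1, Lemma 4.2],
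$$\mathrm{NS}_{\mathbb R}=(C^1)^\perp/(Z^1+\ker M),\tag{1}$$
and $Q$ induces the intersection form.

We will use the following identity, which is implicit in the proof of [C1, Lemma 4.3]:
$$Q(\gamma,\gamma)=-\sum_{\sigma\in\Delta_2}d\gamma(\sigma)^2\qquad(\gamma\in C^1).\tag{2}$$
To check it, note that the terms involving $\alpha$ add up to $-\sum_e\deg(e)\gamma(e)^2$. Distribute this sum over the facets. A facet whose cyclically oriented sides have values $a,b,c$ then contributes
$$-2(ab+bc+ca)-(a^2+b^2+c^2)=-(a+b+c)^2.$$

By (2), the space $\Omega=C^1\cap\ker M$ consists of cocycles. They are exactly the cocycles whose local primitives are linear, so $\Omega=H^0(\Delta,\mathcal D_{\mathbb R})$.

**Proof of the formulas for $s_\pm$ in Theorem B.** The space $\bar V=V/\ker M$ is nondegenerate of signature $(\sum p_v,\sum\nu_v)$. Let $\bar C$ and $\bar Z$ be the images of $C^1$ and $Z^1$. Then
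$$z:=\dim\bar Z=|\Delta_0|-1+b_1-h^{1,0}.$$

By (2), we have $\bar C\cap\bar C^\perp=\bar Z$, and $\bar C/\bar Z\cong C^1/Z^1$ is negative definite of dimension $|\Delta_1|-z-h^{1,0}$. Taking orthogonal complements gives $\bar Z^\perp=\bar C+\bar C^\perp$. With (1), this yields an orthogonal decomposition
$$\bar Z^\perp/\bar Z=(\bar C/\bar Z)\oplus \mathrm{NS}_{\mathbb R}.$$
Since $\bar Z$ is totally isotropic, the left side is nondegenerate of signature $(\sum p_v-z,\sum\nu_v-z)$. Removing the negative definite summand $\bar C/\bar Z$ gives both formulas. ∎

The assertion about $H^{1,1}$ is proved in §6.

**Proposition 2.1.** *Let $\Delta$ be a weak tropical surface with connected links.*

(a) *If all $p_v\ge1$, then $s_++\delta=1+\sum_v(p_v-1)$.*

(b) *If all $p_v\le1$ and some $p_v=0$, then $s_+=\delta=0$.*

*Proof.* Let $L$ be the space of functions $\phi$ on the vertices with $d\phi\in\Omega$. Then $h^{1,0}=(\dim L-1)+(b_1-\delta)$, so
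$$s_++\delta=\dim L+\sum_v(p_v-1).\tag{3}$$

We use the maximum principle argument of [C1, §2]. Suppose that $\phi\in L$ attains its maximum at a vertex $v$ with $p_v\ge1$. The link of $v$ is connected, so Perron–Frobenius gives an eigenvector of $M_v$ with positive entries and positive eigenvalue. The vector $(\phi(w)-\phi(v))_{vw}$ lies in $\ker M_v$ and is therefore orthogonal to this eigenvector. Its entries are nonpositive, so it vanishes. Thus $\phi$ also attains its maximum at all neighbours of $v$.

In case (a) it follows that $\dim L=1$.

In case (b), let $B=\{v:p_v=0\}$. A function in $L$ that vanishes on $B$ can have neither a positive maximum nor a negative minimum, since either would propagate to $B$. Hence $\dim L\le|B|$, and (3) gives $s_++\delta\le0$. ∎

Part (a) proves the signature statement of Theorem A for $n=2$. Corollary (1) follows, because rational classes are dense in $\mathrm{NS}_{\mathbb R}$. Part (a) also gives a converse: among the surfaces it covers, $s_++\delta\le1$ holds only for tropical surfaces.

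## 3. Proof of Theorem C

**Part (1).** Suppose that $\pi_1(\Delta)\cong\pi_1(S)$, where $S$ is a closed surface with $\chi(S)<0$. A finite connected cover of $\Delta$ is a weak tropical surface with the same local matrices. We may therefore assume that $S$ is orientable of genus $g\ge3$.

Split each vertex into one vertex for each component of its link. This produces weak tropical surfaces $\Delta^{(i)}$ with connected links. Their local matrices are diagonal blocks of the original ones, so each has at most one positive eigenvalue.

The complex $\Delta$ is homotopy equivalent to a wedge of the $\Delta^{(i)}$ and some circles. The group $\pi_1(S)$ is freely indecomposable and not cyclic, so it is isomorphic to some $\pi_1(\Delta^{(i)})$. Replace $\Delta$ by that component. It is pure, because an edge lying in no facet would be the whole complex, which would then be an interval.

Proposition 2.1 now gives $\delta\le1$. Choose a map $\Delta\to S$ inducing an isomorphism on $\pi_1$. It induces an isomorphism on $H^1$ and, since $S$ is aspherical, an injection on $H^2$. Let $\Phi$ be the pullback to $\Omega$ of the symplectic form on $H^1(S,\mathbb R)$. The image of $\Omega$ has codimension at most one, so
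$$\operatorname{rank}\Phi\ge2g-2\ge4.$$
Viewed as a functional on $\Lambda^2\Omega$, the form $\Phi$ has the same kernel as the cup product $\Lambda^2\Omega\to H^2(\Delta,\mathbb R)$.

For a facet $\sigma=vwu$ and $\omega,\eta\in\Omega$, put
$$B_\sigma(\omega,\eta)=\omega(vw)\eta(vu)-\omega(vu)\eta(vw).$$
This form has rank at most $2$. Since $\omega$ and $\eta$ are cocycles, the expression is alternating in $v,w,u$ and equals $(\omega\cup\eta-\eta\cup\omega)(\sigma)$. So the cochain $\sigma\mapsto B_\sigma(\omega,\eta)$ represents $2[\omega]\cup[\eta]$.

The same coefficients also define a $2$-cycle. Indeed, $M\omega=M\eta=0$ gives
$$\sum_uB_{vwu}(\omega,\eta)=\omega(vw)\,\alpha(w,vw)\eta(vw)-\alpha(w,vw)\omega(vw)\,\eta(vw)=0.$$
A real cycle that is also a coboundary is orthogonal to itself, and hence is zero. Therefore, in $\Lambda^2\Omega$,
$$\ker\Phi=\bigcap_\sigma\ker B_\sigma.$$
The left side is a hyperplane, so some $B_\sigma$ is a nonzero multiple of $\Phi$. This contradicts $\operatorname{rank}\Phi\ge4$.

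**Part (2).** Let $C_s$ be the stratum corresponding to a simplex $s$. Let $-\alpha(w,vw)$ be the self-intersection of $C_{vw}$ on $C_v$. By the triple point formula and the Hodge index theorem on each $C_v$, the dual complex is a weak tropical surface with all $p_v\le1$ (see [C2, §2] and [C3]). Apply (1).

**Part (3).** Let $A$ be relatively ample. Take the $2$-skeleton of the dual complex, and replace each triangle $\sigma$ by $A^{n-2}\cdot C_\sigma>0$ copies. This does not change $\pi_1$. Put $\alpha(w,e)=-C_w\cdot C_e\cdot A^{n-2}$.

Since $\sum_vC_v$ is principal, the result is a weak tropical surface. Its matrix $M_v$ has entries $C_e\cdot C_{e'}\cdot A^{n-2}$, computed on the smooth projective variety $C_v$. The Hodge index theorem gives $p_v\le1$, and (1) applies. ∎

## 4. Ample classes and intersection numbers

### Triangulations

Each simplex of $\Delta$ has the lattice structure of a standard simplex. We recall from [C1, C2] the multiplicity of a continuous piecewise affine function $f$ along a rational $(n-1)$-dimensional cell $r$, allowing real slopes.

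- If $r$ meets the interior of a facet, $\operatorname{mult}_rf$ is the change in slope of $f$ across $r$, measured in a primitive transverse direction.
- If $r$ lies in a ridge $R$, extend the affine pieces adjacent to $r$ to the facets incident to $R$. Then $\operatorname{mult}_rf=\sum_uf(u)-\sum_{v\in R}\alpha(v,R)f(v)$, where $u$ runs over the opposite vertices.

In both cases, if $f$ vanishes on $r$, its multiplicity is the sum of its outgoing primitive slopes.

A *triangulation* is a simplicial complex $X$ subdividing $\Delta$ linearly, with rational vertices. The *carrier* of a simplex in a coarser complex is the smallest simplex containing it. For $\tau\in X$, let $\operatorname{vol}\tau$ be its normalized lattice volume, equal to $1$ for a vertex. Write $\tau u$ for the simplex spanned by $\tau$ and a vertex $u$ of its link. We use three spaces:

- $P(\tau)$, the functions on the closed star of $\tau$ that are affine on each simplex;
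- $A(\tau)\subset P(\tau)$, those with multiplicity zero along all ridges containing $\tau$;
- $V(\tau)\subset P(\tau)$, those vanishing on $\tau$, identified with functions on the vertices of the link.

Put $m(\sigma)=1/\operatorname{vol}\sigma$ for each facet of $X$. The lattice height of $u$ over $\tau$ is $\operatorname{vol}(\tau u)/\operatorname{vol}\tau$. Hence, for a ridge $r$,
$$\sum_um(ru)f(u)=\frac{\operatorname{mult}_rf}{\operatorname{vol}r}\qquad(f\in V(r)).\tag{4}$$

Let $D$ be a real function on the ridges of $X$. A *local equation* of $D$ at $\tau$ is an $f\in P(\tau)$ with $\operatorname{mult}_rf=D(r)$ for all ridges $r\supset\tau$. Let $\operatorname{Div}(X)$ be the space of those $D$ that have a local equation at every vertex.

A cocycle $\gamma\in Z^1=Z^1(X,\mathbb R)$ defines a divisor $\operatorname{div}\gamma$, whose local equation in $V(v)$ is $w\mapsto\gamma(vw)$. The coboundaries $B^1$ give the principal divisors $\operatorname{div}\phi=\operatorname{div}(d\phi)$.

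**Lemma 4.1.** *There is an identification $\mathrm{NS}_{\mathbb R}=\operatorname{Div}(X)/\operatorname{div}Z^1$, compatible with refinement. Moreover, $\delta=\dim(\operatorname{div}Z^1/\operatorname{div}B^1)$.*

*Proof.* Let $\mathcal L$ be the sheaf of linear functions with real slopes. Its stalk along the interior of $\tau$ is $A(\tau)$. Linearity on $\Delta$ is defined by integer equations, so $\mathcal L/\mathbb R=\mathcal D_{\mathbb R}$.

The group $\mathrm{NS}$ is the kernel of $H^1(\mathcal D)\to H^2(\mathbb R)$, and this map factors through $H^2(\mathbb Z)$ [C1, §3]. Tensoring with $\mathbb R$ therefore gives
$$\mathrm{NS}_{\mathbb R}=\ker\big(H^1(\mathcal D_{\mathbb R})\to H^2(\mathbb R)\big)=\operatorname{coker}\big(H^1(\mathbb R)\to H^1(\mathcal L)\big).\tag{5}$$
The last map has rank $\delta$.

Let $\mathcal P$ be the sheaf of continuous functions that are locally affine on each simplex of $X$. Barycentric coordinates identify it with the direct sum of the constant sheaves on the closed stars of the vertices. These stars are contractible, so $H^1(\mathcal P)=0$.

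Since $H^0(\mathcal P/\mathcal L)=\operatorname{Div}(X)$, we obtain $H^1(\mathcal L)=\operatorname{Div}(X)/\operatorname{div}B^1$. The local equations of $\operatorname{div}\gamma$ differ by the constants $\gamma(vw)$. Hence the image of $H^1(\mathbb R)$ is $\operatorname{div}Z^1/\operatorname{div}B^1$. ∎

The next lemma extends the subdivision argument of [C1, §2].

**Lemma 4.2.** *Let $\Delta$ be a tropical complex with connected links. Then $X$ has connected links. For every $(n-2)$-simplex $q$ of $X$, the form*
$$(f,g)\mapsto\sum_u g(u)\frac{\operatorname{mult}_{qu}f}{\operatorname{vol}(qu)}$$
*on $V(q)$ is symmetric and has exactly one positive eigenvalue.*

*Proof.* If $\tau\in X$ has carrier $s$ in $\Delta$, its link is homeomorphic to the join $S^{\dim s-\dim\tau-1}*\operatorname{link}_\Delta(s)$. This is connected when $\dim\tau\le n-2$.

The space transverse to $q$ is a two-dimensional rational cone complex, and $V(q)$ is its space of conewise linear functions. Up to the factor $1/\operatorname{vol}q$, the form is
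$$\sum_{\text{rays }e}g(\text{primitive generator of }e)\operatorname{mult}_ef.$$
This expression makes sense for every rational fan structure on the same support. It is symmetric, because a two-dimensional cone of lattice index $i$ contributes $1/i$ to both of its off-diagonal entries.

Insert a ray in a cone. Let $\chi$ be positive on the new ray and zero on all others. The form on the old functions is unchanged. They are orthogonal to $\chi$, since they have multiplicity zero on the new ray. Also $\chi$ has negative square, since it is strictly concave across that ray. So the number of positive eigenvalues is unchanged. Passing to a common refinement shows that this number is independent of the fan structure.

If $q$ lies in an $(n-2)$-simplex $s$ of $\Delta$, the fan structure given by $\Delta$ yields the matrix $M_s$, and we are done.

Otherwise the support is a nonempty union of half-planes along a line. Take the two rays of the line and one ray inside each half-plane. The functions linear on each half-plane form a hyperplane. Such a function has multiplicity zero on the inner rays. On the two rays of the line it has equal multiplicities and opposite slopes. The hyperplane is therefore totally isotropic, so there is at most one positive eigenvalue.

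Finally, the basis function of an inner ray is isotropic and pairs positively with the basis function of a ray of the line. So the form is indefinite. ∎

### Ample classes

Following [AHK, AP], we call $H\in\operatorname{Div}(X)$ *strictly convex* if at every simplex $\tau$ it has a local equation $h_\tau\in V(\tau)$ that is positive at all vertices of the link. Replacing "positive" by "nonnegative" defines *convex*. Convexity persists under refinement, since one can use the local equation at the carrier.

**Lemma 4.3.** *Suppose that $\Delta$ has an ample class.*

(a) *For every simplex $\tau$ of every triangulation, each affine function on $\tau$ extends to an element of $A(\tau)$. In particular, every divisor has a local equation in $V(\tau)$.*

(b) *Any finitely many ample classes have strictly convex representatives on a single triangulation.*

*Proof.* (a) First let $X$ carry a strictly convex $H$. The claim is trivial for a vertex. If $\dim\tau\geq1$ and $v\in\tau$, then $h_{\tau\setminus v}-h_\tau$ lies in $A(\tau)$. It restricts on $\tau$ to a positive multiple of the barycentric coordinate $x_v$. This proves the claim for $X$.

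Every simplex $s$ of $\Delta$ contains a simplex of $X$ of the same dimension, and $\mathcal L$ is constant along the interior of $s$. So every affine function on $s$ extends to a linear function near each interior point of $s$. This gives the claim for all triangulations.

(b) Let $H$ be strictly convex on $X$. Let $X'$ be the stellar subdivision of an edge $ab$ at a rational point $w=(1-t)a+tb$. Let $\chi$ be affine on the simplices of $X'$, with value $1$ at $w$ and $0$ at the other vertices. We claim that $H-\varepsilon\operatorname{div}\chi$ is strictly convex on $X'$ for small $\varepsilon>0$.

Let $\tau'\in X'$ have carrier $\tau\in X$. There is an affine function $\ell$ on $\tau$ such that $\ell-\chi$ vanishes on $\tau'$ and is positive at the other vertices of $X'$ in $\tau$. If $\tau\not\supset ab$, take $\ell=0$. Otherwise take $x_b/t$ if $a\in\tau'$, take $x_a/(1-t)$ if $b\in\tau'$, and take their average in the remaining case. Extend $\ell$ to $A(\tau)$ using (a). The function $h_\tau$ is positive on the closed star of $\tau$ outside $\tau$. Hence $h_\tau+\varepsilon(\ell-\chi)$ is a local equation of the required kind, which proves the claim.

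Now let $H_i$ be strictly convex on $X_i$. Some iterated edge subdivision $X'$ of $X_1$ refines all the $X_i$. To see this, fix a rational hyperplane in a facet of $X_1$, and successively subdivide the edges in that facet that cross it, at their crossing points. Each step reduces the number of crossing edges. Repeat this for finitely many hyperplanes cutting out the simplices of the $X_i$.

By the claim, $[H_1]$ has a strictly convex representative $H_1'$ on $X'$. By Lemma 4.1, it also has a representative $E_i$ on each $X_i$. By (a), $H_i-\varepsilon E_i$ is strictly convex on $X_i$ for small $\varepsilon>0$, and hence convex on $X'$. Then $(H_i-\varepsilon E_i)+\varepsilon H_1'$ is strictly convex on $X'$ and represents $[H_i]$. ∎

### Intersection numbers

Assume that $\Delta$ has an ample class. Lemma 4.3(a) lets us adapt the usual construction of tropical intersection products [AR].

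A *$j$-cycle* is a real function $c$ on the $j$-simplices of $X$ such that $\sum_uc(\tau u)\ell(u)=0$ for every $(j-1)$-simplex $\tau$ and every $\ell\in A(\tau)\cap V(\tau)$. Its tropical weights in the usual sense are the numbers $c(\sigma)\operatorname{vol}\sigma$. By (4), $m$ is an $n$-cycle.

For a divisor $D$, a $j$-cycle $c$ with $j\ge1$, and a $(j-1)$-simplex $\tau$, define
$$(D\cdot c)(\tau)=\sum_uc(\tau u)f(u),$$
where $f\in V(\tau)$ is any local equation of $D$. For $f\in P(q)$, we define $f\cdot c$ in the same way on the simplices containing $q$.

Let $j\ge2$, let $\dim q=j-2$, and let $f,g\in V(q)$. Choose $\ell_u\in A(qu)$ vanishing on $q$ with $\ell_u(u)=1$. Using the local equation $f-f(u)\ell_u$ at $qu$, we get
$$(g\cdot f\cdot c)(q)=\sum_{u,w}c(quw)\,g(u)f(w)-\sum_ug(u)f(u)\sum_wc(quw)\,\ell_u(w).\tag{6}$$
This is symmetric in $f$ and $g$. It vanishes for $f\in A(q)$, and hence also for $g\in A(q)$. Thus $D\cdot c$ is a cycle, and the products commute. Define
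$$\deg(D_1\cdots D_n)=\sum_v(D_1\cdots D_n\cdot m)(v).$$
For a $1$-cycle $c$ and a cocycle $\gamma$, antisymmetry gives $\sum_{v,w}c(vw)\gamma(vw)=0$. So the degree descends to $\mathrm{NS}_{\mathbb R}$.

The degree does not depend on $X$. For a refinement $X'$, let $c'$ have the same tropical weights as $c$, with weight zero off the $j$-skeleton of $X$. Compute $D\cdot c'$ at a $(j-1)$-simplex $\tau'$ using a local equation $f$ that vanishes on its carrier $\tau\in X$. If $\dim\tau\ge j$, the result is zero. If $\dim\tau=j-1$, the tropical weight of the result is
$$\sum_u(\text{tropical weight of }\tau u)\cdot(\text{primitive slope of }f\text{ on }\tau u),$$
just as on $X$. Induction starting from $m$ shows that the products on $X$ and $X'$ agree.

Pairing a divisor with a $1$-cycle amounts to summing weights times outgoing slopes. This is Cartwright's divisor–curve pairing. In particular, for $n=2$ we recover the form of §2.

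Finally, a product of $k$ strictly convex divisors with $m$ is positive on every simplex of codimension $k$. This follows directly from the definition and purity.

## 5. Proof of Theorem A

It remains to treat the case where $\Delta$ has an ample class. By Lemma 4.3, choose a triangulation $X$ carrying a strictly convex divisor $H$ and strictly convex representatives of $H_1,\dots,H_{n-2}$.

We begin with a local statement. Its proof uses the Bochner method of Shenfeld and van Handel [SvH]; compare [Ro, BL] for fans.

**Proposition 5.1.** *Let $\tau\in X$ have codimension $k\ge2$, and let $G_1,\dots,G_{k-2}$ be strictly convex. Then the form*
$$Q_\tau(f,g)=(f\cdot g\cdot G_1\cdots G_{k-2}\cdot m)(\tau)$$
*on $P(\tau)$ has exactly one positive eigenvalue, and its kernel is $A(\tau)$.*

*Proof.* The kernel contains $A(\tau)$, and $P(\tau)=V(\tau)+A(\tau)$. So we may work on $V(\tau)$. For $k=2$, equation (4) identifies $Q_\tau$ with the form of Lemma 4.2, whose kernel is $A(\tau)\cap V(\tau)$ by definition.

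Let $k\ge3$, and argue by induction. Let $h\in V(\tau)$ be a local equation of $G_1$ that is positive on the link. For a link vertex $u$, let $Q_u$ be the form at $\tau u$ defined by $G_2,\dots,G_{k-2}$. Commutativity gives, for $f,g\in V(\tau)$,
$$Q_\tau(f,g)=\sum_uh(u)\,Q_u(f,g)=\sum_ug(u)\,Q_u(f,h).\tag{7}$$
We have $Q_u(h,h)>0$, since it is a product of strictly convex divisors. The induction hypothesis therefore gives
$$Q_u(f,h)^2\ge Q_u(f,f)\,Q_u(h,h),\tag{8}$$
with equality only if $f\in\mathbb Rh+A(\tau u)$ on the star of $\tau u$.

Define an inner product and an operator on $V(\tau)$ by
$$\langle f,g\rangle=\sum_u\frac{Q_u(h,h)}{h(u)}f(u)g(u),\qquad (Tf)(u)=h(u)\frac{Q_u(f,h)}{Q_u(h,h)}.$$
By (7), $\langle Tf,g\rangle=Q_\tau(f,g)$, so $T$ is self-adjoint. By (7) and (8),
$$\langle Tf,Tf\rangle=\sum_uh(u)\frac{Q_u(f,h)^2}{Q_u(h,h)}\ \ge\ \sum_uh(u)Q_u(f,f)=\langle Tf,f\rangle.\tag{9}$$
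Thus $T$ has no eigenvalue in $(0,1)$.

By (6), the off-diagonal entry $T_{uw}$ is positive if $uw$ is an edge of the link, and zero otherwise. The link is connected, and $Th=h$ with $h$ positive. By Perron–Frobenius, $1$ is the largest eigenvalue and is simple. Hence it is the only positive eigenvalue.

Suppose that $Tf=0$. Then equality holds in (9), and hence in (8) for every $u$. Since $Q_u(f,h)=0$, we get $f\in A(\tau u)$ for every $u$. Every ridge containing $\tau$ contains some $\tau u$, so $f\in A(\tau)$. ∎

Now put $c=H_1\cdots H_{n-2}\cdot m$. Let $Q_v$ be the form of Proposition 5.1 at a vertex $v$, with $G_i=H_i$. For divisors $D,E$ with local equations $f_v,g_v$, the form of Theorem A is
$$(D,E)=\sum_vQ_v(f_v,g_v).$$
The local equations $h_v$ of $H$ satisfy $Q_v(h_v,h_v)>0$, so $(H,H)>0$.

Suppose that $(D,H)=0$. The $1$-cycle $a=H\cdot c$ is positive on every edge. For a function $\phi$ on the vertices, extended affinely over the simplices,
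$$Q_v(f_v+\phi,h_v)=Q_v(f_v,h_v)+\sum_wa(vw)\big(\phi(w)-\phi(v)\big).$$
The last term is the Laplacian of a connected graph with positive edge weights. Its image consists of all vectors with sum zero. Since $\sum_vQ_v(f_v,h_v)=0$, we can choose $\phi$ so that $Q_v(f_v+\phi,h_v)=0$ at every vertex.

Proposition 5.1 then gives
$$(D,D)=\sum_vQ_v(f_v+\phi,f_v+\phi)\le0.$$
Equality forces $f_v+\phi\in A(v)$ for all $v$, that is, $D=-\operatorname{div}\phi$.

So the form on $\operatorname{Div}(X)/\operatorname{div}B^1$ is positive on $H$ and negative definite on $H^\perp$. In particular, it is nondegenerate. But $\operatorname{div}Z^1$ pairs to zero with every divisor, so $\operatorname{div}Z^1=\operatorname{div}B^1$. By Lemma 4.1, $\delta=0$ and the signature on $\mathrm{NS}_{\mathbb R}$ is $(1,\rho-1)$. ∎

**Proof of Corollary (2).** The first assertion is $\delta=0$. For the second, the space of $1$-cycles on $X$ is defined over $\mathbb Q$, so it is spanned by curves. A Cartier divisor of degree zero on all curves therefore pairs to zero with $E\cdot c$ for every $E$. By Theorem A its class vanishes in $\mathrm{NS}_{\mathbb R}$, so it is torsion in $\mathrm{NS}$. ∎

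## 6. The signature on $H^{1,1}$

We complete the proof of Theorem B. Let $X$ be a triangulation of a weak tropical surface, and order its vertices. For affine functions on a facet, put
$$(d\ell\wedge df)(abu)=(\ell(b)-\ell(a))(f(u)-f(a))-(\ell(u)-\ell(a))(f(b)-f(a)).$$
Let $\ell\in A(ab)$ and $f\in P(ab)$, normalized to vanish at $a$. Applying (4) to $\ell(b)f-f(b)\ell$ gives
$$\sum_um(abu)\,(d\ell\wedge df)(abu)=\big(\ell(b)-\ell(a)\big)\frac{\operatorname{mult}_{ab}f}{\operatorname{vol}(ab)}.\tag{10}$$

The cover by open stars computes the cohomology of $\mathcal D_{\mathbb R}$. A class in $H^{1,1}$ is thus represented by a cocycle $\theta=(d\ell_{ab})_{a<b}$ with $\ell_{ab}\in A(ab)$. Define
$$\theta\cdot\theta'=\sum_{v<w<u}m(vwu)\,(\theta_{vw}\wedge\theta'_{wu})(vwu).$$
This is the cup product into $H^2(\Lambda^2\mathcal D_{\mathbb R})$, followed by summation with weights $m$. By (10), that summation kills coboundaries. So we obtain a well-defined symmetric form on $H^{1,1}$.

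**The form extends the intersection form.** Let $D$ and $E$ have local equations $f_v,g_v\in V(v)$. Up to a common sign convention, their classes are $\theta^D_{ab}=d(f_b-f_a)$ and $\theta^E_{ab}=d(g_b-g_a)$. The cocycle condition on $\theta$ gives
$$(\theta_{vw}\wedge\theta^D_{wu})(vwu)=-(\theta_{vu}\wedge df_u)(vuw)-(\theta_{wu}\wedge df_u)(wuv)-(\theta_{vw}\wedge df_w)(vwu).$$
Regrouping by edges and using (10), we find
$$\theta\cdot\theta^D=-\sum_{a<b}\big(\ell_{ab}(b)-\ell_{ab}(a)\big)\frac{D(ab)}{\operatorname{vol}(ab)}.$$
For $\theta=\theta^E$ this equals
$$\sum_{a<b}D(ab)\,\frac{g_a(b)+g_b(a)}{\operatorname{vol}(ab)}=\deg(D\cdot E).$$

**The orthogonal complement.** Let $\partial:H^{1,1}\to H^2(\Delta,\mathbb R)$ be the connecting map. By (5), its kernel is $\mathrm{NS}_{\mathbb R}$.

For a real simplicial $2$-cycle $z\in H_2(X,\mathbb R)$, define $\ell^z_{ab}\in V(ab)$ by $\ell^z_{ab}(u)=z(abu)/m(abu)$. By (4), $\ell^z_{ab}\in A(ab)$. On a facet $\sigma=vwu$ we have
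$$\ell^z_{vw}+\ell^z_{wu}-\ell^z_{vu}=\frac{z(\sigma)}{m(\sigma)}(x_u+x_v+x_w)=\frac{z(\sigma)}{m(\sigma)}.$$
So $\theta^z=(d\ell^z_{ab})$ is a cocycle, and $\partial\theta^z$ is represented by $z/m$.

For an arbitrary cocycle $\theta$, normalize $\ell_{ab}(b)=0$ for $a<b$. Then $\partial\theta$ is represented by
$$vwu\mapsto\ell_{vw}(u)=(d\ell_{vw}\wedge dx_v)(vwu).$$
On this facet, $\theta^z_{wu}=(z(\sigma)/m(\sigma))\,dx_v$. Therefore
$$\theta\cdot\theta^z=\langle\partial\theta,z\rangle,\qquad \theta^z\cdot\theta^z=\sum_\sigma\frac{z(\sigma)^2}{m(\sigma)}.$$
The classes $\theta^z$ thus form a positive definite subspace of dimension $b_2$, orthogonal to $\mathrm{NS}_{\mathbb R}$. Since $\mathrm{NS}_{\mathbb R}=\ker\partial$ has codimension at most $b_2$, the two subspaces are complementary. This proves Theorem B. ∎

## 7. Two examples

**Example 7.1 (singular complexes with ample classes).** Let $\Delta$ be a connected pure simplicial complex with connected links, in which $n$ divides every ridge degree. Put $\alpha(v,r)=\deg(r)/n$. The divisor $H(r)=\deg r$ is strictly convex. Its local equation at a simplex with $k$ vertices takes the value $n/k$ at every vertex of the link.

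The complex is tropical exactly when the random walk on each codimension-two link has second eigenvalue at most $1/n$. This is the non-strict form of Garland's condition [Ga].

For instance, Theorem A applies to the $n$-skeleton of a simplex with $2n$ vertices. There every $M_q$ is invertible, so the only linear function near $q$ that vanishes on $q$ is zero. Linear functions therefore do not embed this complex locally in any tropical variety.

**Example 7.2 (without positivity, $\delta\le1$ fails for $n\ge3$).** Let $G\cong\mathbb R^n$ be the multiplicative group of elements of $\mathbb R[t]/(t^{n+1})$ with constant term $1$. Its integer points form a cocompact lattice $\Gamma$, which acts by integral affine maps in the coefficient coordinates.

After rescaling, the torus $G/\Gamma$ has a unimodular triangulation [KKMS, Ch. III]. This makes it a tropical complex with connected links, since its local matrices are those of complete unimodular plane fans.

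The only $\Gamma$-invariant covectors are multiples of the coefficient of $t$, and this covector has nonzero periods. Hence $h^{1,0}=1$, $b_1=n$ and $\delta=n-1$. For $n=2$, this realizes the negative definite case of Theorem A.
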